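\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for mixed memories]{A short proof of the existence of mixed memories in Hopfield networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopfield model, dense Hopfield model, mixed memories, lexicographic majority, exact retrieval.}

\begin{abstract}
Gayrard constructed an explicit family of spurious states, called mixed memories, for Hopfield networks with a general activation function. We prove her theorem in about a page. A mixed memory takes the sign of the first non-zero term in a sequence of independent sums, and all its overlaps with the patterns follow from a single expectation.

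We also give short proofs of her conditions for these states to be fixed points of the retrieval dynamics in the classical and dense models. One application of Bernstein's inequality covers both models and both update rules, with the same constants. In the modern (exponential) model we recover the corresponding statement for single patterns, and show that it is false for mixtures of three or more.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Hopfield models}\label{S1.1}

Let $(\xi^\mu_i)_{i,\mu\geq 1}$ be independent random signs, each equal to $\pm1$ with probability $1/2$. A Hopfield network of $N$ neurons stores the $M=M(N)$ \emph{patterns} $\xi^\mu=(\xi^\mu_i)_{i\leq N}$, $\mu\leq M$, in the energy
\begin{equation}\label{energy}
E_{N,M}(\sigma)=-\sum_{\mu=1}^M F\Bigl(\frac1N\sum_{i=1}^N\xi^\mu_i\sigma_i\Bigr),
\qquad \sigma\in\Sigma_N=\{-1,1\}^N .
\end{equation}
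The \emph{activation function} is $F(x)=x^2/2$ in the classical model \cite{Hop82}, $F(x)=x^p/p$ with $p\geq3$ in the dense model \cite{N88,KH16}, and $F(x)=e^{N\beta x}$ in the modern model \cite{DHLUV17}.

The patterns need not be the only local minima of \eqref{energy}. In the classical model, Amit, Gutfreund and Sompolinsky \cite{AGS85} found others that are mixtures of finitely many patterns. Mixtures with equal weights were treated rigorously in \cite{KP89,BR90}. Gayrard \cite{G25} then constructed a large family with unequal weights, for general $F$, and gave conditions on $M$ under which its members are local minima.

Her proof of the construction is the only one we know. It reduces the problem to deterministic equations for an $n\times2^n$ Rademacher matrix, develops a tree representation of that matrix, and solves the equations by a long analysis of cases \cite[Sections 2--4]{G25}. The purpose of this paper is to replace these steps by one identity, \eqref{key} below, and to shorten the proofs of local minimality as well. No result of \cite{G25} is used.

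\subsection{Main results}\label{S1.2}

We keep the setting of \cite{G25}. The integer $n$ is fixed, $M(N)$ is non-decreasing, and $\sign(0)=0$. A fixed vector $m\in[-1,1]^M$ is padded with zeros as $M$ grows.

\subsubsection{Mixed memories}\label{S1.2.1}

For a deterministic $m\in[-1,1]^M$ with support $V=\{\mu: m_\mu\neq0\}$, define
\begin{equation}\label{mix}
\xi_i(m)=\sign\Bigl(\sum_{\mu\in V}\xi^\mu_iF'(m_\mu)\Bigr),
\qquad
Q^\mu_N=\frac1N\sum_{i=1}^N\xi^\mu_i\,\xi_i(m).
\end{equation}
Thus $Q^\mu_N$ is the \emph{overlap} of $\xi^{(N)}(m)=(\xi_i(m))_{i\leq N}$ with the pattern $\xi^\mu$.

\begin{definition}[Mixed memories of type $F$]\label{def}
We call $\xi^{(N)}(m)$ an \emph{$n$-mixed memory of type $F$} if it belongs to $\Sigma_N$, if $|V|=n$, and if $Q^\mu_N\to m_\mu$ almost surely for every $\mu$, whether in $V$ or not.
\end{definition}

Write an odd integer $n$ as an ordered sum $n=n_1+\dots+n_\ell$ of positive integers, with $n_1,\dots,n_{\ell-1}$ even and $n_\ell$ odd. Put
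\begin{equation}\label{gamma}
\alpha^{(s)}=2^{-s+1}\binom{s-1}{\lfloor (s-1)/2\rfloor},
\qquad
\gamma^{(k)}=\prod_{l=1}^k\alpha^{(n_l)},
\qquad
w_k=F'(\gamma^{(k)}),
\end{equation}
and consider the inequalities
\begin{equation}\label{system}
\Delta_k:=2w_k-\sum_{l=k+1}^{\ell}n_lw_l>0,\qquad 1\leq k\leq \ell-1 .
\end{equation}
A vector $m\in[-1,1]^M$ belongs to Gayrard's set $\MM_{n,F}$ if, for some such decomposition of $n$ satisfying \eqref{system}, its support is a disjoint union of \emph{blocks} $B_1,\dots,B_\ell$ with
\[
|B_k|=n_k\qquad\text{and}\qquad |m_\mu|=\gamma^{(k)}\ \text{ for }\mu\in B_k .
\]
Negative coordinates are allowed only when $F'$ is an odd function. Finally, define the \emph{margin}
\begin{equation}\label{margin}
C_F(m)=\min_{x\in\{-1,1\}^V}\Bigl|\sum_{\mu\in V}x_\mu F'(m_\mu)\Bigr| .
\end{equation}

The main theorem is \cite[Theorem 1.2]{G25}. We state it with two estimates that come out of the proof.

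\begin{theorem}[Mixed memories of type $F$]\label{main}
Suppose that $F$ is smooth and that $F'>0$ on $(0,\infty)$. Let $n$ be odd and $m\in\MM_{n,F}$. Then $\xi^{(N)}(m)$ is an $n$-mixed memory of type $F$. Moreover,
\begin{equation}\label{marginbound}
C_F(m)\geq\min\{\Delta_1,\dots,\Delta_{\ell-1},w_\ell\}>0,
\end{equation}
and for all $N$, all $\mu$ and all $t>0$,
\begin{equation}\label{conc}
\P\bigl(|Q^\mu_N-m_\mu|>t\bigr)\leq 2e^{-Nt^2/2}.
\end{equation}
\end{theorem}

\begin{remark}
The bound in \eqref{conc} does not involve $n$, $m$ or $\mu$. Hence $Q^\mu_N-m_\mu\to0$ almost surely even if all three depend on $N$. The method of \cite{G25} allows $n$ to grow at most logarithmically.
\end{remark}

\subsubsection{Mixed memories as local minima}\label{S1.2.2}

Given $\sigma\in\Sigma_N$ and a site $i$, let $q^\mu_i=N^{-1}\sum_{j\neq i}\xi^\mu_j\sigma_j$. The gradient and Hopfield--Krotov update rules are
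\begin{equation}\label{maps}
\begin{split}
T^{\rm G}_i(\sigma)&=\sign\sum_{\mu=1}^M\xi^\mu_iF'(q^\mu_i),\\
T^{\rm HK}_i(\sigma)&=\sign\sum_{\mu=1}^M\bigl[F(q^\mu_i+\xi^\mu_i/N)-F(q^\mu_i-\xi^\mu_i/N)\bigr].
\end{split}
\end{equation}
The fixed points of $T^{\rm HK}$ are the strict local minima of \eqref{energy}. With $T$ denoting either rule, let
\[
A_N(m)=\bigl\{T(\xi^{(N)}(m))=\xi^{(N)}(m)\bigr\}.
\]

\begin{theorem}[Classical and dense networks]\label{poly}
Let $F(x)=x^p/p$ for an integer $p\geq2$. Let $n$ be odd, $\varepsilon>0$, and $T\in\{T^{\rm G},T^{\rm HK}\}$.
\begin{enumerate}
\item[(i)] If $m\in\MM_{n,F}$ and
\[
M(N)\leq\frac{C_F(m)^2\,N^{p-1}}{2(2+\varepsilon)\,(2p-3)!!\,\ln N},
\]
then $\P(\liminf_N A_N(m))=1$.
\item[(ii)] If
\[
M(N)\leq\frac{\min\{C_F(m)^2:m\in\MM_{n,F}\}\,N^{p-1}}{2(2+n(p-1)+\varepsilon)\,(2p-3)!!\,\ln N},
\]
then $\P\bigl(\liminf_N\bigcap_{m\in\MM_{n,F}}A_N(m)\bigr)=1$.
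\end{enumerate}
\end{theorem}

The margin depends on $m$ only through $(n_1,\dots,n_\ell)$, so the minimum in (ii) is a positive constant. The case $p=2$ is \cite[Theorem 1.5]{G25}, and the case $p\geq3$ is \cite[Theorem 1.6]{G25}. The constants $C(m)$ and $C_p(m)$ in the proofs given there are lower bounds for \eqref{margin}, so our range of $M$ is at least as large.

\begin{theorem}[Modern network]\label{modern}
Let $F(x)=e^{N\beta x}$ with $\beta>0$, and let $T\in\{T^{\rm G},T^{\rm HK}\}$. Let $m$ be a fixed vector that lies in $\MM_{n,F}$ for all large $N$.
\begin{enumerate}
\item[(i)] If $n=1$ and $M(N)\leq 2^{N\min\{\beta,1/2\}}$, then $\P(\liminf_NA_N(m))=1$.
\item[(ii)] If $n\geq3$, then $\P(\liminf_NA_N(m))=0$, whatever the growth of $M(N)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assertion (i) contains the case $n=1$ of \cite[Theorem 1.7]{G25}. Assertion (ii) shows that the other cases of that theorem are false, already for $M=3$ and $m=(\frac12,\frac12,\frac12)$. The discrepancy lies in the ``leading term'' lemma of \cite[Section 5.3]{G25}, where the error factors $e^{N\beta(Q^\mu_N-m_\mu)}$ are taken out of a signed sum as one positive factor. These factors depend on $\mu$, and their logarithms typically differ by order $\sqrt N$.
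\end{remark}

Several of the ideas below come from earlier work. Expressing the limiting overlaps as expectations over a single site gives, for $p=2$, the zero-temperature mean-field equations of \cite{AGS85}. Their equal-weight solutions are computed there from the mean absolute displacement of a random walk. The same calculation gives the influences of the majority function \cite[Chapter 2]{OD14}. The observation that, under \eqref{system}, the first block with a non-zero sum decides the sign is due to Gayrard \cite[Section 3.2]{G25}. Our simplification is to correlate this sign with the sum of a whole block. Independence of the blocks then treats all $k$ and $\ell$ at once.

The splitting into signal and noise in the proof of Theorem \ref{poly} is classical \cite{MPRV87}. Truncation of the noise and comparison with Gaussian moments appear in \cite{DHLUV17,G25}. Here \eqref{conc} both controls the signal and justifies the truncation. Unlike \cite{G25}, we need no local limit theorem, no distinction between small and large $M$, and no separate estimate for $T^{\rm HK}$.

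Section \ref{S2} collects elementary facts on sums of independent variables. Theorem \ref{main} is proved in Section \ref{S3}, and Theorems \ref{poly} and \ref{modern} in Section \ref{S4}.

\section{Preparatory tools}\label{S2}

\subsection{The simple random walk}

The numbers $\alpha^{(s)}$ have two probabilistic meanings.

\begin{lemma}\label{walk}
Let $S$ be a sum of $s\geq1$ independent random signs. Then $\E|S|=s\alpha^{(s)}$. If $s$ is even, then also $\P(S=0)=\alpha^{(s)}$.
\end{lemma}

\begin{proof}
Write $S=x+S'$, where $x$ is the first sign. By \eqref{gamma}, $\alpha^{(s)}=\P(S'\in\{0,1\})$. The signs are exchangeable and $S'$ is symmetric, so
\[
\tfrac1s\E|S|=\E[x\sign S]=\E\sign(1+S')=\P(S'\geq0)-\P(S'\geq2)=\alpha^{(s)} .
\]
If $s$ is even then $S'$ is odd, and $\P(S=0)=\P(S'=1)=\alpha^{(s)}$.
\end{proof}

\subsection{Standard inequalities}

Let $X_1,\dots,X_N$ be independent and let $t>0$. We use two textbook bounds \cite[Chapter 2]{BLM13}. If $|X_j|\leq1$ for all $j$, Hoeffding's inequality states that
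\begin{equation}\label{hoeffding}
\P\Bigl(\Bigl|\frac1N\sum_j(X_j-\E X_j)\Bigr|>t\Bigr)\leq2e^{-Nt^2/2}.
\end{equation}
If the $X_j$ are centred, $|X_j|\leq b$ and $\sum_j\E X_j^2\leq v$, Bernstein's inequality states that
\begin{equation}\label{bernstein}
\P\Bigl(\sum_jX_j\leq-t\Bigr)\leq\exp\Bigl(-\frac{t^2}{2v+2bt/3}\Bigr).
\end{equation}
Finally, if the $X_j$ are symmetric and $|X_j|\leq1$, then for every integer $r\geq1$
\begin{equation}\label{moment}
\E\Bigl(\sum_jX_j\Bigr)^{2r}\leq(2r-1)!!\,N^r .
\end{equation}
To see this, expand the power. The odd moments of $X_j$ vanish and its even moments are at most $1$. Hence no term decreases when the $X_j$ are replaced by independent standard Gaussian variables, for which \eqref{moment} is an equality.

\section{Proof of Theorem \ref{main}}\label{S3}

Fix a site $i$. The variables $x_\mu=\sign(m_\mu)\,\xi^\mu_i$, $\mu\in V$, are independent random signs, so the block sums $S_k=\sum_{\mu\in B_k}x_\mu$ are independent and centred. Since $m_\mu<0$ occurs only when $F'$ is odd,
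\[
H:=\sum_{\mu\in V}\xi^\mu_iF'(m_\mu)=\sum_{k=1}^\ell w_kS_k,\qquad\text{with all }w_k>0 .
\]

\smallskip
\noindent\textbf{First step: the sign.}
The sum $S_\ell$ is odd, so there is a first index $\tau$ with $S_\tau\neq0$. If $\tau=\ell$, then $H=w_\ell S_\ell$. If $\tau<\ell$, then $S_\tau$ is even, so $|S_\tau|\geq2$ and
\[
w_\tau|S_\tau|-\Bigl|\sum_{l>\tau}w_lS_l\Bigr|\geq\Delta_\tau>0 .
\]
This holds for every value of $(x_\mu)_{\mu\in V}$. It proves \eqref{marginbound} and shows that
\begin{equation}\label{lex}
\xi_i(m)=\sign H=\sign S_\tau\in\{-1,1\}.
\end{equation}

\smallskip
\noindent\textbf{Second step: the mean overlaps.}
Fix $k\leq\ell$. The variable $\one_{\{\tau<k\}}\sign S_\tau$ is a function of $S_1,\dots,S_{k-1}$, so its product with $S_k$ has mean zero. On the complementary event $\{S_1=\dots=S_{k-1}=0\}$, either $\tau=k$ or $S_k=0$, and in both cases $S_k\sign S_\tau=|S_k|$. By independence and Lemma \ref{walk},
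\begin{equation}\label{key}
\E[S_k\sign S_\tau]=\E|S_k|\,\prod_{l<k}\P(S_l=0)=n_k\gamma^{(k)} .
\end{equation}
Permuting the $n_k$ signs of the block $B_k$ leaves $S_\tau$ unchanged, so they contribute equally to the left-hand side. Thus $\E[x_\mu\sign S_\tau]=\gamma^{(k)}=|m_\mu|$ for $\mu\in B_k$, that is,
\begin{equation}\label{mean}
\E[\xi^\mu_i\,\xi_i(m)]=m_\mu .
\end{equation}
For $\mu\notin V$ both sides of \eqref{mean} vanish, because $\xi^\mu_i$ is independent of $\xi_i(m)$.

\smallskip
\noindent\textbf{Last step: the limit.}
By \eqref{mean}, $Q^\mu_N$ is the average of $N$ independent $\pm1$-valued variables of mean $m_\mu$. Hoeffding's inequality \eqref{hoeffding} gives \eqref{conc}, and the Borel--Cantelli lemma gives $Q^\mu_N\to m_\mu$ almost surely. \qed

\begin{remark}
If $n_\ell$ is even, set $\tau=\ell$ when all the block sums vanish. Then $\xi_i(m)=\sign S_\tau$ may be zero, but the proof of \eqref{mean} is unchanged. This recovers the remaining solutions of the mean-field equations found in \cite[Section 2.2]{G25}.
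\end{remark}

\section{Conditions for exact retrieval}\label{S4}

In this section $\sigma=\xi^{(N)}(m)$. Since $\sigma$ is a function of the patterns indexed by $V$, conditioning on these patterns shows that
\[
\eta^\mu_j=\xi^\mu_j\sigma_j,\qquad \mu\notin V,\quad j\leq N,
\]
are independent random signs.

\subsection{Proof of Theorem \ref{poly}}

Both assertions follow from one estimate at a single site. Write $\kappa=(2p-3)!!$.

\begin{lemma}[Error probability at one site]\label{site}
Fix $n$, $p$ and $K>0$. Let $m\in\MM_{n,F}$ and $C=C_F(m)$. If $M\leq C^2N^{p-1}/(2K\kappa\ln N)$, then
\[
\P(T_i(\sigma)\neq\sigma_i)\leq N^{-K+o(1)},
\]
uniformly in $i$, $m$ and $M$.
\end{lemma}

\begin{proof}
Let $U=0$ if $T=T^{\rm G}$. If $T=T^{\rm HK}$, let $U$ be uniform on $[-1,1]$ and independent of the patterns. Writing the differences in \eqref{maps} as integrals of $F'$, we have in both cases
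\[
T_i(\sigma)=\sign\sum_{\mu=1}^M\xi^\mu_ig_\mu,
\qquad g_\mu=\E_U\bigl[(q^\mu_i+U/N)^{p-1}\bigr],
\]
where $\E_U$ averages over $U$ only. The number $q^\mu_i+U/N$ lies in $[-1,1]$ and within $2/N$ of $Q^\mu_N$. Therefore $|g_\mu-m_\mu^{p-1}|\leq p\,(|Q^\mu_N-m_\mu|+2/N)$. Set $b=3pN^{-1/4}$. By \eqref{conc} with $t=N^{-1/4}$, the event
\[
G=\bigl\{|g_\mu-m_\mu^{p-1}|\leq b\ \text{ for all }\mu\leq M\bigr\}
\]
satisfies $\P(G^c)\leq2Me^{-\sqrt N/2}$, which decays faster than any power of $N$. On $G$, the definitions \eqref{mix} and \eqref{margin} give
\begin{equation}\label{signal}
\sigma_i\sum_{\mu=1}^M\xi^\mu_ig_\mu\geq C-nb+\sum_{\mu\notin V}Y_\mu,
\qquad Y_\mu=\eta^\mu_i\,g_\mu\one_{\{|g_\mu|\leq b\}} .
\end{equation}

For $\mu\notin V$, the variable $g_\mu$ depends only on $(\eta^\mu_j)_{j\neq i}$. Hence the $Y_\mu$ are independent, centred and bounded by $b$. By Jensen's inequality and \eqref{moment},
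\[
\sum_{\mu\notin V}\E Y_\mu^2
\leq\sum_{\mu\notin V}\E\Bigl(\frac{U+\sum_{j\neq i}\eta^\mu_j}{N}\Bigr)^{2(p-1)}
\leq\frac{M\kappa}{N^{p-1}}\leq\frac{C^2}{2K\ln N}.
\]
As $m$ varies, $C$ takes finitely many values, all positive. So $nb<C$ for large $N$, and \eqref{signal} and \eqref{bernstein} yield
\[
\P(T_i(\sigma)\neq\sigma_i)\leq\P(G^c)+\exp\Bigl(-\frac{(C-nb)^2}{C^2/(K\ln N)+bC}\Bigr).
\]
Since $b\ln N\to0$, the right-hand side is $N^{-K+o(1)}$, with the stated uniformity.
\end{proof}

For (i), take $K=2+\varepsilon$ and sum over the $N$ sites. For (ii), take $K=2+n(p-1)+\varepsilon$ and sum also over $m$. There are at most $2^n$ decompositions of $n$, each producing at most $(2M)^n$ vectors, so $|\MM_{n,F}|=O(N^{n(p-1)})$. In both cases the probability of failure is at most $N^{-1-\varepsilon+o(1)}$, and the Borel--Cantelli lemma concludes the proof. \qed

\subsection{Proof of Theorem \ref{modern}}

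After removing a positive factor, both rules in \eqref{maps} become
\begin{equation}\label{exp}
T_i(\sigma)=\sign\sum_{\mu=1}^M\xi^\mu_i\,e^{N\beta q^\mu_i}.
\end{equation}

\smallskip
\noindent\textbf{The case $n=1$.}
Here $\sigma$ is one of the patterns, and its term in \eqref{exp} is $\sigma_ie^{\beta(N-1)}$. The other terms, multiplied by $\sigma_i$, are independent and centred, with variance $(\cosh2\beta)^{N-1}$. Let $a=\min\{\beta,1/2\}$. The function $\beta\mapsto e^{-2\beta}\cosh2\beta$ is decreasing, so $e^{-2\beta}\cosh2\beta\leq e^{-2a+2a^2}\leq e^{-a}$. Chebyshev's inequality and a sum over the sites give
\[
\P(A_N(m)^c)\leq NM\bigl(e^{-2\beta}\cosh2\beta\bigr)^{N-1}\leq N2^{aN}e^{-a(N-1)} .
\]
This is summable, which proves (i).

\smallskip
\noindent\textbf{The case $n\geq3$.}
By \eqref{lex}, $\sigma_j$ does not depend on $N$. For distinct $\mu,\nu\in V$, the difference $N(Q^\nu_N-Q^\mu_N)$ is the sum of the i.i.d.\ variables $\sigma_j(\xi^\nu_j-\xi^\mu_j)$, $j\leq N$. These vanish with probability exactly $1/2$, so they have positive variance. By the central limit theorem, $N|Q^\nu_N-Q^\mu_N|\to\infty$ in probability. Moreover $n_1\geq2$, so $Q^\nu_N\to m_\nu\leq\alpha^{(n_1)}<1$ for each $\nu\in V$. Hence, with probability $1-o(1)$, the index $\nu\in V$ of largest overlap satisfies
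\begin{equation}\label{leader}
Q^\nu_N<1\qquad\text{and}\qquad N(Q^\nu_N-Q^\mu_N)>2+\beta^{-1}\ln n\quad\text{for all }\mu\in V\setminus\{\nu\}.
\end{equation}

Condition on the patterns indexed by $V$, and suppose that \eqref{leader} holds. The first inequality provides a site $i$ with $\xi^\nu_i=-\sigma_i$. The second gives $e^{N\beta q^\nu_i}>n\,e^{N\beta q^\mu_i}$ for all $\mu\in V\setminus\{\nu\}$. The terms of \eqref{exp} with $\mu\in V$ therefore have a sum of sign $-\sigma_i$. The sum of the remaining terms has a symmetric conditional law, so $T_i(\sigma)=-\sigma_i$ with conditional probability at least $1/2$. By Fatou's lemma,
\[
\P\bigl(\liminf_NA_N(m)\bigr)\leq\liminf_N\P(A_N(m))\leq\tfrac12 .
\]
The event $\liminf_NA_N(m)$ is invariant under finite permutations of the i.i.d.\ columns $(\xi^\mu_j)_{\mu\geq1}$, $j\geq1$. By the Hewitt--Savage law \cite{HS55}, every such event has probability $0$ or $1$. This proves (ii). \qed

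\end{document}
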